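\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Question}[Theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\fk}{\mathfrak k}
\newcommand{\m}{\mathfrak m}
\newcommand{\s}{\mathfrak s}
\newcommand{\ob}{\mathfrak o}
\newcommand{\ZZ}{\mathcal Z}
\newcommand{\CC}{\mathcal C}
\newcommand{\LL}{\mathcal L}
\newcommand{\im}{\operatorname{im}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\SO}{\mathrm{SO}}

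\begin{document}

\title{Abstract Moment Maps for Non-Abelian Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a torus action, Ginzburg, Guillemin, and Karshon proved that an abstract
moment map is associated with a closed two-form exactly when its assignment
comes from equivariant cohomology. For non-abelian groups this can fail, even
locally.

We show that their theorem holds for every proper action of every Lie group if
the two-form is only required to be locally bounded, and we find the optimal
regularity for each group. It is ``bounded'' if the group contains $\SU(2)$,
``Lipschitz'' if it contains $\SO(3)$ but not $\SU(2)$, and ``smooth''
otherwise. We also give a necessary and sufficient condition for an abstract
moment map to be associated with a closed two-form of any prescribed class
$C^k$, $0\le k\le\infty$. On a compact manifold, finitely many derivatives decide
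the smooth case.
\end{abstract}

\maketitle

\section{Introduction}

An abstract moment map on a $G$-manifold $M$ is a smooth equivariant map
$\Psi\colon M\to\g^*$ such that each component $\Psi^\xi$ is locally constant on
the zeros of the vector field $\xi_M$. The notion is due to Karshon \cite{Ka}.
The basic examples are the solutions of Hamilton's equation
\begin{equation}\label{eq:ham}
 \iota(\xi_M)\omega=-d\Psi^\xi,\qquad \xi\in\g,
\end{equation}
for a closed invariant two-form $\omega$, and it is natural to ask how far these
are from being the only examples.

When $G$ is a torus, the answer was found by Ginzburg, Guillemin, and Karshon
\cite{GGK}; see also \cite{book}. It is stated in terms of the
\emph{assignment} of $\Psi$, the function $x\mapsto\Psi(x)|_{\g_x}$. Every
assignment occurs. The assignment is zero if and only if
$\Psi^\xi=\mu(\xi_M)$ for an invariant one-form $\mu$. Finally, $\omega$ exists
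if and only if the assignment comes from $H^2_G(M)$.

For other groups, the only result on these equations that we know of is negative.
Section 5.1 of \cite{GGK} reports a counterexample to the local existence of
$\omega$, which we understand to be due to P.~Bradley. (We have not seen it, and
it may be among the examples below.) The later work on assignments
\cite{GSZ,GM} treats tori.

In this paper we settle the problem for all proper actions of Lie groups. It
turns out that all that is lost in the non-abelian case is smoothness. The three
theorems just quoted remain true if $\mu$ is allowed to be locally Lipschitz and
$\omega$ locally bounded (Theorem \ref{thm:exist}, Corollaries \ref{cor:exact}
and \ref{cor:ham}). The best regularity that can be guaranteed depends on $G$ as
follows.
\begin{center}
\smallskip
\begin{tabular}{l|c|l|l}
$G$ contains & $\kappa(G)$ & one-form $\mu$ & two-form $\omega$\\ \hline
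$\SU(2)$ & $1$ & Lipschitz, not $C^1$ & bounded, not $C^0$\\
$\SO(3)$, but no $\SU(2)$ & $2$ & $C^{1,1}$, not $C^2$ & Lipschitz, not $C^1$\\
neither & $\infty$ & smooth & smooth
\end{tabular}
\smallskip
\end{center}

Our main results, Theorems \ref{thm:exact} and \ref{thm:ham}, describe the
regularity available for each individual map. A closed two-form of class
$C^{k-2}$ satisfying \eqref{eq:ham} exists if and only if the $k$-jet of $\Psi$
satisfies an explicit linear condition at each point and a class in $H^3(M/G)$
vanishes. This includes $k=\infty$, and so characterizes the ordinary Hamiltonian
moment maps. The jet condition is automatic for $k\le\kappa(G)$. At every higher
order it is a new restriction (Theorem \ref{thm:sharp}).

The equation $\mu(\xi_M)=\Psi^\xi$ is locally a linear system with polynomial
coefficients. Fefferman and Luli \cite{FL} showed that $C^m$ solvability of any
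such system is governed by some finite list of differential operators, whose
order may exceed $m$ and which is in general hard to compute. Here the
symmetry lets us identify the conditions and decide when they are vacuous. The
proof combines Whitney's decomposition \cite{Wh} with the familiar induction over
slices (cf.\ \cite{Sch}). The gluing arguments and the use of Malgrange's
theorems are modeled on \cite{GGK}.

Section \ref{sec:def} introduces the jet condition. Sections \ref{sec:exist},
\ref{sec:exact}, and \ref{sec:ham} treat existence, one-forms, and two-forms, in
this order. They rely on three statements about linear actions, which are proved
in Section \ref{sec:linear}. In Section \ref{sec:finite} we show that finitely
many derivatives suffice when $M/G$ is compact. In Section \ref{sec:HH} we
observe that our examples contradict the natural form of a conjecture of
Brylinski on Hochschild homology.

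\subsection*{Notation and conventions}
The Lie group $G$, not necessarily connected, acts smoothly and properly on a
second countable manifold $M$. We write $G_x$ and $\g_x$ for the stabilizer of
$x$ and its Lie algebra, $M^\xi$ for the zero set of $\xi_M$, and $\Psi^\h$ for
the composition of $\Psi$ with $\g^*\to\h^*$. Representations are real,
finite-dimensional, and orthogonal. Cohomology has real coefficients. Statements
of \cite{GGK} are numbered as in the arXiv version.

A \emph{slice} at $x$ is an $H$-equivariant embedding $\sigma\colon V\to M$ of a
representation of $H=G_x$, with $\sigma(0)=x$, that identifies $G\times_HV$ with
an open set, called a \emph{tube}. Slices and invariant partitions of unity exist
by \cite{Pa}. Induction on a compact group means induction on its dimension and
then on its number of components.

A form is of class $W^{k,\infty}$ if its distributional derivatives of order at
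most $k$ are locally bounded. For $k\ge1$ this means $C^{k-1}$ with locally
Lipschitz derivatives of order $k-1$. The essential supremum of these derivatives
on a set $U$ is denoted by $\|\cdot\|_{k,U}$. For $k=\infty$ the classes $C^k$ and
$W^{k,\infty}$ both mean smooth. Equations between non-smooth forms hold in the
sense of distributions. The maps $\Psi$ are always smooth.

\section{Abstract moment maps}\label{sec:def}

We use the notion of assignment proposed in \cite[Remark 3.17]{GGK}.

\begin{Definition}
An \emph{assignment} is an equivariant function $x\mapsto A(x)\in\g_x^*$ such
that $A^\xi=\langle A,\xi\rangle$ is locally constant on $M^\xi$ for every
$\xi\in\g$. An \emph{abstract moment map} is a smooth equivariant map
$\Psi\colon M\to\g^*$ for which $x\mapsto\Psi(x)|_{\g_x}$ is an assignment. It is
\emph{associated} with a two-form $\omega$ if \eqref{eq:ham} holds.
\end{Definition}

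For a one-form $\mu$, define a map $\alpha(\mu)$ with values in $\g^*$ by
$\alpha(\mu)^\xi=\mu(\xi_M)$. We call $\mu$ a \emph{primitive} of $\Psi$ if
$\alpha(\mu)=\Psi$. A primitive need not be invariant. If it is invariant and
locally Lipschitz, Cartan's formula shows that $\Psi$ is associated with $d\mu$.
On a representation, $\im\alpha$ stands for the space of maps $\alpha(\nu)$ with
$\nu$ a polynomial one-form.

\begin{Definition}
Let $k\ge1$. An abstract moment map $\Psi$ is \emph{$k$-Hamiltonian at $x$} if
there is a smooth one-form $\nu$ near $x$ such that
$$\Psi^\xi-\Psi^\xi(x)-\nu(\xi_M)$$
has zero $k$-jet at $x$ for all $\xi\in\g_x$. It is $\infty$-Hamiltonian at $x$
if this holds for every $k$. We say \emph{$k$-Hamiltonian} if the condition holds
at every point. The space of $k$-Hamiltonian maps with zero assignment is denoted
by $\ZZ_k(M)$.
\end{Definition}

In coordinates centered at $x$ in which $G_x$ acts linearly, the condition says
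that the homogeneous Taylor terms of $\Psi^{\g_x}$ of degrees $1,\dots,k$ lie in
$\im\alpha$. It is thus a matter of finite-dimensional linear algebra.

\begin{Remark}\label{rmk:props}
The following properties are immediate and will be used often. The condition is
linear in $\Psi$. The space $\ZZ_k(M)$ is a module over the smooth invariant
functions and contains $\alpha(\mu)$ for every smooth invariant $\mu$. If
$K\subset G$ is a closed subgroup, $f\colon N\to M$ is $K$-equivariant, and
$\Psi$ is $k$-Hamiltonian at $f(n)$, then $\Psi^\fk\circ f$ is $k$-Hamiltonian at
$n$. In particular, this operation maps $\ZZ_k(M)$ to $\ZZ_k(N)$.
\end{Remark}

\begin{Lemma}\label{lem:nec}
Suppose that near $x$ the map $\Psi$ has a primitive of class $C^{k-1}$, or that
$k\ge2$ and $\Psi$ is associated with a two-form of class $C^{k-2}$. Then $\Psi$
is $k$-Hamiltonian at $x$.
\end{Lemma}

\begin{proof}
We may take $k$ finite. Use coordinates $v$ as above and let $\xi\in\g_x$. In the
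two cases we have, respectively,
$$\Psi^\xi(v)-\Psi^\xi(0)=\mu_v(\xi v),\qquad
\Psi^\xi(v)-\Psi^\xi(0)=\int_0^1\omega_{tv}(tv,\xi v)\,dt .$$
Replace $\mu$ or $\omega$ by its Taylor polynomial of degree $k-1$ or $k-2$. The
right-hand side becomes $\nu(\xi_M)$ with $\nu$ polynomial and independent of
$\xi$, and the error is $o(|v|^k)$.
\end{proof}

Set $\kappa(G)=1$ if $G$ has a Lie subgroup isomorphic to $\SU(2)$, set
$\kappa(G)=2$ if it has none but has one isomorphic to $\SO(3)$, and set
$\kappa(G)=\infty$ otherwise. For compact $G$, the last case occurs exactly when
the identity component is abelian. The next result is proved in Section
\ref{sec:low}.

\begin{Theorem}\label{thm:auto}
Every abstract moment map is $\kappa(G_x)$-Hamiltonian at each point $x$. Hence
it is $\kappa(G)$-Hamiltonian.
\end{Theorem}

\section{Existence of abstract moment maps}\label{sec:exist}

Question 3.28 of \cite{GGK} asks whether the existence results of that paper hold
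for non-abelian groups. The construction given there adapts easily, and it yields
maps with no local obstruction.

\begin{Theorem}\label{thm:exist}
Let $A$ be an assignment.
\begin{enumerate}
\item On every tube, $A$ is the assignment of an abstract moment map associated
with a smooth closed invariant two-form.
\item On $M$, it is the assignment of an $\infty$-Hamiltonian abstract moment map.
\end{enumerate}
\end{Theorem}

\begin{proof}
Let $G\times_HV$ be a tube at $x$. Extend $A(x)$ to an $H$-invariant element
$\lambda\in\g^*$ and set $\Psi([g,v])=\Ad_g^*\lambda$. This is the pull-back of
the moment map of the coadjoint orbit of $\lambda$, so it is associated with the
pull-back of the symplectic form of that orbit. If $\xi\in\h_v$, the segment from
$0$ to $v$ lies in $M^\xi$, whence $A^\xi([e,v])=\lambda(\xi)$. By equivariance
the assignment of $\Psi$ is $A$.

Now take such maps $\Psi_i$ on tubes $U_i$ covering $M$, and a subordinate
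invariant partition of unity $\rho_i$. The map $\Psi_0=\sum\rho_i\Psi_i$ has
assignment $A$. Each $\Psi_i$ is $\infty$-Hamiltonian by Lemma \ref{lem:nec}. On
$U_j$ we have $\Psi_0-\Psi_j=\sum\rho_i(\Psi_i-\Psi_j)$, which belongs to
$\ZZ_\infty(U_j)$ by Remark \ref{rmk:props}.
\end{proof}

\begin{Remark}
The polarized version \cite[Theorem 3.21]{GGK} extends as well. Let $G$ be
compact and $\eta\in\g$ be $\Ad$-invariant, and let $A^\eta$ be proper and
bounded below on $M^\eta$. As in the proof of \cite[Theorem 3.1]{GGK}, extend it
to a smooth invariant function $\varphi$ on $M$ with the same properties. Choose a
smooth function $\theta$ with $\theta(t)=0$ for $t\le1/2$ and $\theta(t)\ge t-1$
for all $t$. Given an invariant metric, the form
$\mu=\theta(\varphi-\Psi_0^\eta)\langle\eta_M,\cdot\rangle/|\eta_M|^2$ is smooth
and invariant. The $\eta$-component of $\Psi_0+\alpha(\mu)$ is at least
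$\varphi-1$, so it is proper and bounded below.
\end{Remark}

\section{Exact moment maps}\label{sec:exact}

We now describe the abstract moment maps that come from one-forms.

\begin{Theorem}\label{thm:exact}
Let $\Psi$ be an abstract moment map with zero assignment and let
$1\le k\le\infty$. The following are equivalent:
\begin{enumerate}
\item $\Psi$ is $k$-Hamiltonian;
\item $\Psi$ has a primitive of class $C^{k-1}$;
\item $\Psi$ has an invariant primitive of class $W^{k,\infty}$.
\end{enumerate}
\end{Theorem}

A map with a primitive clearly has zero assignment. Theorem \ref{thm:auto}
therefore gives the following extension of \cite[Theorem 4.1]{GGK}.

\begin{Corollary}\label{cor:exact}
An abstract moment map has zero assignment if and only if it has an invariant,
locally Lipschitz primitive. The primitive can be chosen of class
$W^{\kappa(G),\infty}$.
\end{Corollary}

The heart of Theorem \ref{thm:exact} is the linear case, which we prove in
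Section \ref{sec:estimate}. The estimate in it is what makes an induction
possible.

\begin{Theorem}\label{thm:linear}
Let $V$ be a representation of a compact group $H$, let $B\subset V$ be the open
unit ball, and let $1\le k<\infty$. There are a compact set $C\subset V$ and
constants $s,c$ such that every $\Psi\in\ZZ_k(V)$ has a primitive $\mu$ on $B$
with $\|\mu\|_{k,B}\le c\|\Psi\|_{s,C}$.
\end{Theorem}

Primitives on a slice can be spread to a neighborhood.

\begin{Lemma}\label{lem:slice}
Let $\sigma\colon V\to M$ be a slice at $x$, let $H=G_x$, and let $1\le k<\infty$.
There are a coordinate neighborhood $U$ of $x$ and a constant $c$ with the
following property. If $\Psi$ is an abstract moment map and $\nu$ is a primitive
of $\Psi^\h\circ\sigma$ on the unit ball $B$, then $\Psi$ has a primitive $\mu$ on
$U$ with
$$\|\mu\|_{k,U}\le c\,(\|\nu\|_{k,B}+\|\Psi\circ\sigma\|_{k,B}).$$
If $\nu$ is smooth, so is $\mu$.
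\end{Lemma}

\begin{proof}
Write $\g=\h\oplus\m$. The map $(\eta,v)\mapsto\exp(\eta)\sigma(v)$ on
$\m\times V$ gives coordinates near $x$. Define a covector $\mu_0(v)$ at
$\sigma(v)$ by requiring that it pull back to $\nu_v$ and take the value
$\Psi^\eta(\sigma(v))$ on $\eta_M$ for $\eta\in\m$. Then
$\mu_0(\xi_M)=\Psi^\xi$ along the slice for all $\xi\in\g$. Let $\mu$ at
$\exp(\eta)\sigma(v)$ be the translate of $\mu_0(v)$ by $\exp\eta$. It is a
primitive because $\Psi$ is equivariant. Its coefficients are combinations of
those of $\nu_v$ and $\Psi(\sigma(v))$ with fixed smooth coefficients, which gives
the estimate on a small $U$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exact}]
Clearly (3) implies (2), and (2) implies (1) by Lemma \ref{lem:nec}.

Assume (1) with $k$ finite. Theorem \ref{thm:linear} and Lemma \ref{lem:slice}
give a primitive of class $W^{k,\infty}$ near each point. An ordinary partition
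of unity glues these to a primitive $\mu_1$ on $M$. Since the action is proper,
there is a smooth function $b\ge0$ on $M$ whose support meets the saturation of
each compact set in a compact set, and such that $\int_Gb(gx)\,dg=1$ for a right
Haar measure. The form $\mu=\int_Gg^*(b\mu_1)\,dg$ is invariant and of class
$W^{k,\infty}$. It is a primitive because each $g^*\mu_1$ is one.

For $k=\infty$ we use Malgrange's theorem \cite[Ch.~VI, \S1]{Mal}. It states that
a smooth vector-valued function on an open subset of $\R^n$ lies in the
$C^\infty$-module generated by finitely many analytic ones if its Taylor series at
each point lies in the module generated by their Taylor series. Let
$\sigma\colon V\to M$ be a slice and $\Phi=\Psi^\h\circ\sigma$. By the finite
case, $\Phi$ has primitives on $V$ of every finite class. So every jet of $\Phi$
at every point of $V$ is a jet of an element of the module generated by the
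linear maps $\alpha(dv_i)$. By Krull's intersection theorem, the same holds for the
whole Taylor series. Hence $\Phi$ has a smooth primitive on $V$. Now apply Lemma
\ref{lem:slice}, glue, and average as before.
\end{proof}

\section{Hamiltonian moment maps}\label{sec:ham}

\subsection{Local existence of two-forms}

\begin{Corollary}\label{cor:local}
On any tube, a $k$-Hamiltonian abstract moment map is associated with a closed
invariant two-form of class $W^{k-1,\infty}$. For $k=\kappa(G)$ this applies to
every abstract moment map.
\end{Corollary}

\begin{proof}
By Theorem \ref{thm:exist}(1), there is a map $\Psi_1$ on the tube with the same
assignment as $\Psi$, associated with a smooth closed invariant form $\omega_1$.
By Theorem \ref{thm:exact}, $\Psi-\Psi_1$ has an invariant primitive $\mu$ of
class $W^{k,\infty}$. Take $\omega_1+d\mu$.
\end{proof}

\subsection{Global existence of two-forms}

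A form is \emph{basic} if it is invariant and is annihilated by all
$\iota(\xi_M)$. Smooth basic forms compute $H^*(M/G)$; this is Koszul's theorem
\cite{Ko}, and the proof in \cite[Proposition 5.7]{GGK} also covers bounded forms.

\begin{Lemma}\label{lem:basic}
The inclusion of the smooth basic forms into the complex of basic forms $\beta$
with $\beta$ and $d\beta$ locally bounded induces an isomorphism in cohomology.
\end{Lemma}

\begin{proof}
Both complexes are the global sections of complexes of fine sheaves on $M/G$. It
suffices to show that both resolve the constant sheaf. Basic forms on
$G\times_HB$, with $B$ a ball, correspond to $H$-basic forms on $B$. A closed
bounded function is constant. Let $\beta$ be a closed bounded basic $q$-form on
$B$, $q\ge1$. Let $\delta_t$ be the dilation by $t$ and $X$ the Euler field. Then
$$\beta-\delta_\epsilon^*\beta=d\int_\epsilon^1\iota(X)\delta_t^*\beta\,\frac{dt}t .$$
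Since $\delta_t^*\beta=O(t^q)$ uniformly, we may let $\epsilon\to0$. The integral
converges to a bounded basic form, which is smooth if $\beta$ is.
\end{proof}

\begin{Proposition}\label{prop:class}
Let $A$ be an assignment.
\begin{enumerate}
\item Some abstract moment map $\Psi_0$ with assignment $A$ is associated with a
smooth invariant two-form $\omega_0$, not necessarily closed.
\item Let $\Psi$ have assignment $A$ and be associated with an invariant two-form
$\omega$ such that $\omega$ and $d\omega$ are locally bounded. Then $d\omega$ is
basic, and its class $\ob(A)\in H^3(M/G)$ depends only on $A$.
\end{enumerate}
\end{Proposition}

\begin{proof}
Take $\Psi_0$ from Theorem \ref{thm:exist}(2), and glue the smooth forms of
Corollary \ref{cor:local} by an invariant partition of unity. This proves (1).
In (2), $\iota(\xi_M)d\omega=-d\,\iota(\xi_M)\omega=0$. By Corollary
\ref{cor:exact}, $\Psi-\Psi_0$ has an invariant, locally Lipschitz primitive
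$\mu$. The form $\omega-\omega_0-d\mu$ is locally bounded and basic, and its
differential is $d\omega-d\omega_0$. Lemma \ref{lem:basic} completes the proof.
\end{proof}

\begin{Theorem}\label{thm:ham}
Let $\Psi$ be an abstract moment map with assignment $A$ and let
$1\le k\le\infty$. The following are equivalent:
\begin{enumerate}
\item $\Psi$ is $k$-Hamiltonian and $\ob(A)=0$;
\item $\Psi$ is associated with a closed invariant two-form of class
$W^{k-1,\infty}$.
\end{enumerate}
If $k\ge2$, they are also equivalent to:
\begin{enumerate}
\item[(3)] $\Psi$ is associated with a closed invariant two-form of class
$C^{k-2}$.
\end{enumerate}
\end{Theorem}

\begin{proof}
Assume (1), and take $\Psi_0$ and $\omega_0$ as in Proposition \ref{prop:class}.
Then $d\omega_0=d\beta$ for a smooth basic form $\beta$. Also
$\Psi-\Psi_0\in\ZZ_k(M)$, so it has an invariant primitive $\mu$ of class
$W^{k,\infty}$. The form $\omega_0-\beta+d\mu$ satisfies (2), and (2) implies (3).

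Conversely, either (2) or (3) gives $\ob(A)=0$ by Proposition \ref{prop:class}.
The map $\Psi$ is then $k$-Hamiltonian by Lemma \ref{lem:nec} if $k\ge2$, and by
Theorem \ref{thm:auto} if $k=1$.
\end{proof}

Let $H^2_G(M)$ be the cohomology of the Cartan complex in degree two. Its classes
are represented by pairs $(\omega,\Psi)$ satisfying \eqref{eq:ham}, with $\omega$
smooth, closed, and invariant, and each class determines an assignment. The pair
$(\omega_0-\beta,\Psi_0)$ above shows that the assignments so obtained are exactly
those with $\ob(A)=0$. We thus arrive at the general form of
\cite[Theorem 5.6]{GGK}.

\begin{Corollary}\label{cor:ham}
An abstract moment map is associated with a locally bounded closed invariant
two-form if and only if its assignment comes from $H^2_G(M)$. The form can then be
chosen of class $W^{\kappa(G)-1,\infty}$.
\end{Corollary}

\subsection{Optimality}

The regularity in Corollaries \ref{cor:exact} and \ref{cor:ham} cannot be improved
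for any group, and every higher order occurs.

\begin{Theorem}\label{thm:sharp}
For every integer $k\ge\kappa(G)$ there is a proper $G$-manifold $M$, with $M/G$
compact, and a map $\Psi\in\ZZ_k(M)$ that fails to be $(k+1)$-Hamiltonian at some
point $x$. Thus $\Psi$ has an invariant primitive of class $W^{k,\infty}$, but
near $x$ it has no primitive of class $C^k$ and is associated with no two-form of
class $C^{k-1}$.
\end{Theorem}

We need the following examples, which are constructed in Section \ref{sec:ex}.

\begin{Proposition}\label{prop:ex}
Let $K=\SU(2)$ and $d\ge2$, or $K=\SO(3)$ and $d\ge3$. There are a representation
$V$ with $V^K=0$ and a homogeneous polynomial abstract moment map
$P\colon V\to\fk^*$ of degree $d$, with zero assignment, such that
$P\notin\im\alpha$.
\end{Proposition}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Choose $K\subset G$, $V$, and $P$ as in the proposition, with $d=k+1$. Embed
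$\fk^*$ in $\g^*$ by means of a $K$-invariant complement to $\fk$. Let $S$ be the
unit sphere in $V\oplus\R$, and set
$$M=G\times_KS,\qquad \Psi([g,(v,t)])=\Ad_g^*P(v).$$
The assignment of $\Psi$ is zero. Where $v=0$, the $k$-jet of $\Psi$ vanishes.
Where $v\ne0$, the stabilizer is conjugate to a proper closed subgroup of $K$ and
so has abelian identity component; there Theorem \ref{thm:auto} applies. Hence
$\Psi\in\ZZ_k(M)$.

The pull-back of $\Psi^\fk$ by $v\mapsto[e,(v,\sqrt{1-|v|^2})]$ is $P$. So $\Psi$
is not $d$-Hamiltonian at $x=[e,(0,1)]$. The last assertion follows from Theorem
\ref{thm:exact} and Lemma \ref{lem:nec}.
\end{proof}

\section{Abstract moment maps on linear spaces}\label{sec:linear}

\subsection{Low order terms: the proof of Theorem \ref{thm:auto}}\label{sec:low}

Use coordinates near $x$ in which $H=G_x$ acts linearly on $V=T_xM$. If the
identity component of $H$ is a torus, then $\Psi^\h-\Psi^\h(x)$ has a smooth
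primitive near the origin by \cite[Theorem 4.3]{GGK}, and we are done. In general,
each Taylor term $P$ of $\Psi^\h$ of positive degree is equivariant and satisfies
\begin{equation}\label{eq:vanish}
 P^\xi=0\ \text{ on }V^\xi\qquad\text{for all }\xi\in\h .
\end{equation}

\emph{The linear term always vanishes.} Write
$P^\xi(v)=\langle\ell(\xi),v\rangle$ with $\ell\colon\h\to V$ equivariant. Then
$\xi\,\ell(\xi)=\ell([\xi,\xi])=0$, so \eqref{eq:vanish} gives
$|\ell(\xi)|^2=P^\xi(\ell(\xi))=0$.

\emph{The quadratic term lies in $\im\alpha$ if $H$ contains no $\SU(2)$.} The
homomorphism $\SU(2)\to H$ attached to any root must kill $-1$. So every weight of
every representation of $H$ is even on every coroot. In particular no Cartan
integer equals $-1$, and the Dynkin diagram has no edges. Thus
$\h=\mathfrak z\oplus\s_1\oplus\dots\oplus\s_n$, where $\mathfrak z$ is the center
and each $\s_i\cong\mathfrak{so}(3)$ acts on $V$ with integer spins. Write
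$\xi=\xi_0+\xi_1+\dots+\xi_n$ accordingly.

Let $P^\xi(v)=\langle Q(\xi)v,v\rangle$ with $Q(\xi)$ symmetric. Extend the inner
product to a Hermitian product $(\,,)$ on $V_\C$. Polarizing \eqref{eq:vanish}
gives
\begin{equation}\label{eq:polar}
 (Q(\xi)u,u')=0\qquad\text{for }u,u'\in V_\C^\xi .
\end{equation}
Split $V_\C$ orthogonally into irreducible $\h$-modules $V_a$. Each is the tensor
product of a character of $\mathfrak z$ and spaces of spherical harmonics for the
$\s_i$. The blocks of $Q$ are equivariant maps $Q_{ba}\colon\h\otimes V_a\to V_b$.

Suppose $V_a\not\cong V_b$. By the Clebsch--Gordan rule, $Q_{ba}=0$ unless $V_b$
differs from $V_a$ only in one spin, say for $\s_i$, which changes from $m$ to
$m'=m\pm1$. In that case $Q_{ba}(\xi)$ is a constant $c$ times the following
operator on the $i$th factor: multiply a harmonic by the linear function $\xi_i$
and project to degree $m'$. A nonzero $\xi\in\s_i$ annihilates the zonal harmonics
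about its axis. These are given by the Legendre polynomials $p_m$ and $p_{m'}$,
and $\int_{-1}^1t\,p_m(t)p_{m'}(t)\,dt\ne0$. So \eqref{eq:polar} forces $c=0$.

Suppose $V_a\cong V_b$, and identify them. By the same rule,
$Q_{ba}(\xi)=\lambda(\xi_0)+\sum c_i\xi_i$, where $\lambda$ is linear and the sum
runs over the factors of nonzero spin. Let $u$ be a highest weight vector, with
weight $\theta$ on a Cartan subalgebra of $\h$. Apply \eqref{eq:polar} to the
copies of $u$ in $V_a$ and $V_b$, with $\xi\in\ker\theta$. It shows that the
functional $\lambda(\xi_0)+\sum c_i\theta(\xi_i)$ vanishes on $\ker\theta$, and so
equals $c\theta$ for some $c\in\C$. As $\theta$ is nonzero on each factor in the
sum, all $c_i$ equal $c$, and $\lambda=c\theta|_{\mathfrak z}$. That is,
$Q_{ba}(\xi)=c\xi$.

Altogether $Q(\xi)=T\xi$ for an operator $T$ on $V_\C$ independent of $\xi$. Then
$P=\alpha(\nu)$ with $\nu_v(u)=\operatorname{Re}(Tu,v)$. \qed

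\subsection{Rescaling: the proof of Theorem \ref{thm:linear}}\label{sec:estimate}

We use induction on $H$, for all $V$ at once. Write $V=Y\oplus W$ orthogonally,
with $Y=V^H$, and set $B_r=\{(y,w):|y|\le r,\ |w|\le r\}$. If $W=0$, then
$\Psi=0$; this covers the trivial group. Assume $W\ne0$. The constants $c$ below
are independent of $\Psi$, $n$, and $p$.

\emph{Step 1: the jet along $Y$.} Let $\Psi_j(y)$ be the Taylor term of degree $j$
of $w\mapsto\Psi(y,w)$ at $0$. We have $\Psi_0(y)=0$ because the assignment is
zero, and $\Psi_j(y)\in\im\alpha$ for $1\le j\le k$ by Remark \ref{rmk:props}.
Choose a linear equivariant right inverse $\gamma_j$ of $\alpha$ on the degree $j$
part of $\im\alpha$, for the representation $W$. Then
\begin{equation}\label{eq:muprime}
 \mu'=\sum_{j=1}^k\gamma_j(\Psi_j(y))
\end{equation}
is a smooth invariant one-form on $V$, involving only $dw$. The remainder
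$\Theta=\Psi-\alpha(\mu')$ lies in $\ZZ_k(V)$ and has zero $k$-jet along $Y$. For
all $s$ and $r$,
\begin{equation}\label{eq:step1}
 \|\mu'\|_{s,B_r}+\|\Theta\|_{s,B_r}\le c_{s,r}\|\Psi\|_{s+k,B_r}.
\end{equation}

\emph{Step 2: a model piece.} Choose a lattice $\Lambda\subset Y$ and a smooth
compactly supported function $\chi_1$ on $Y$ with
$\sum_{p\in\Lambda}\chi_1(y-p)=1$. Choose a smooth function $\chi_2$ on $W$,
supported in $\{1/2\le|w|\le2\}$, with $\sum_{n\in\Z}\chi_2(2^nw)=1$ for $w\ne0$.
Let $\chi(y,w)=\chi_1(y)\chi_2(w)$, and let $S$ be its support.

Every point of $S$ has a stabilizer smaller than $H$. Apply the induction
hypothesis and Lemma \ref{lem:slice} at finitely many such points, glue by a
partition of unity, and multiply by $\chi$. We obtain $r$ with $S\subset B_r$ and
$s\ge k+1$ such that, for every $\Phi\in\ZZ_k(V)$, there is a one-form $\nu$
supported in $S$ with
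\begin{equation}\label{eq:model}
 \alpha(\nu)=\chi\Phi,\qquad \|\nu\|_{k,V}\le c\|\Phi\|_{s,B_r}.
\end{equation}

\emph{Step 3: rescaling.} For $n\ge0$ and $p\in\Lambda$, let
$\delta_{n,p}(y,w)=2^{-n}(y+p,w)$. These maps commute with $H$. We keep only the
pairs $(n,p)$ for which $\delta_{n,p}(S)$ meets $B$. The corresponding functions
$\chi\circ\delta_{n,p}^{-1}$ add up to $1$ on $B\smallsetminus Y$, and their
supports have bounded overlap. Moreover $\delta_{n,p}(B_r)\subset B_{2r+1}$.

Set $N=\|\Theta\|_{s,B_{2r+1}}$ and
$$\Phi_{n,p}=2^{n(k+1)}\,\Theta\circ\delta_{n,p}\in\ZZ_k(V).$$
By Taylor's theorem, a derivative of $\Theta$ of order $i\le k+1$ is at most
$cN|w|^{k+1-i}$ on $B_{2r+1}$. So the derivatives of $\Phi_{n,p}$ of these orders
are at most $cN$ on $B_r$. For $k+1<i\le s$ the same bound holds because
$2^{n(k+1-i)}\le1$. Thus \eqref{eq:model} gives forms $\nu_{n,p}$ with
$\alpha(\nu_{n,p})=\chi\Phi_{n,p}$ and $\|\nu_{n,p}\|_{k,V}\le cN$. Put
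$$\mu_{n,p}=2^{-n(k+1)}(\delta_{n,p}^{-1})^*\nu_{n,p},\qquad\text{so that}\qquad
\alpha(\mu_{n,p})=(\chi\circ\delta_{n,p}^{-1})\,\Theta .$$
Pulling back a one-form contributes a factor $2^n$, and so does each derivative.
Hence the derivatives of $\mu_{n,p}$ of order $i\le k$ are at most
$cN2^{-n(k-i)}$.

By bounded overlap, the finite sums $\sum_{n\le n_0}\sum_p\mu_{n,p}$ have norm
$\|\cdot\|_{k,B}$ at most $cN$. Since $k\ge1$, they converge uniformly as
$n_0\to\infty$. The bound passes to the limit $\mu''$ by weak-$*$ compactness. We
have $\alpha(\mu'')=\Theta$ on $B\smallsetminus Y$, and both sides vanish on $Y$.
So $\mu=\mu'+\mu''$ is a primitive of $\Psi$ on $B$, and \eqref{eq:step1} gives the
estimate. \qed

\subsection{Examples: the proof of Proposition \ref{prop:ex}}\label{sec:ex}

In both examples $V$ is a direct sum and $P$ is homogeneous in each summand. If
$P=\alpha(\nu)$, we may therefore assume that $\nu$ is invariant and has the same
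multidegree as $P$, differentials being counted.

\emph{The group $\SU(2)$.} Let $V=\C^2\oplus S^{d+1}\C^2$, regarded as a real
representation. Let $\xi\mapsto q_\xi$ be an equivariant embedding of $\fk$ in
$S^2\C^2$. Using an invariant Hermitian product, set
$$P^\xi(v,f)=\operatorname{Re}\,(f,\ q_\xi v^{d-1}).$$
This map is equivariant and nonzero. If $\xi\ne0$ annihilates $(v,f)$, then $v=0$,
so the assignment is zero. The coefficients of an invariant one-form of bidegree
$(d-1,1)$ are given by invariant real multilinear forms in $d-1$ vectors of $\C^2$
and one vector of $S^{d+1}\C^2$. Such forms vanish, because the highest weight
$d+1$ does not occur in a tensor product of $d-1$ standard representations. So
$P\notin\im\alpha$.

\emph{The group $\SO(3)$.} Let $p=d-2\ge1$, and let $E$ be the space of real
spherical harmonics of degree $m=p+1$. The vectors of $E$ annihilated by a nonzero
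$u\in\fk$ form a line, spanned by a zonal harmonic $z_u$.

Let $\CC_q$ be the space of equivariant polynomial maps $\fk\to E^{\otimes3}$ that
are homogeneous of degree $q$. By the Clebsch--Gordan rule, each spin $l\le m$
occurs in $E^{\otimes3}$ exactly $2l+1$ times. Hence
$\dim\CC_q=\dim S^q\fk=\binom{q+2}2$ for $q\le p$, with $\CC_{-1}=0$. For
$i=1,2,3$ define $D_i\colon\CC_{q-1}\to\CC_q$ by letting $(D_iF)(u)$ be the result
of applying $u$ to the $i$th factor of $F(u)$. These operators commute. By
equivariance $u$ annihilates $F(u)$, so $D_1+D_2+D_3=0$.

The map $F\mapsto(D_2F,-D_1F)$ is injective on $\CC_{p-2}$. Indeed, for $F$ in its
kernel, $F(u)$ is a multiple of $z_u^{\otimes3}$. This tensor has a nonzero
component of spin $3m$, since the function $z_u^3$ on the sphere is a polynomial
of degree exactly $3m$ in the height. But $F$ has no such component, as $p-2<3m$.
So $F=0$. The image of this map lies in the kernel of
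$(F_1,F_2)\mapsto D_1F_1+D_2F_2$, and therefore
$$\dim\sum_iD_i\,\CC_{p-1}\le2\binom{p+1}2-\binom p2=\dim\CC_p-1 .$$

Choose $F\in\CC_p$ outside this subspace. On $V=E\oplus E\oplus E\oplus\fk$, set
$$P^\xi(v_1,v_2,v_3,u)=\langle dF_u(\xi),\,v_1\otimes v_2\otimes v_3\rangle .$$
This is equivariant and of degree $d$. If $\xi\ne0$ annihilates the point
$(v_1,v_2,v_3,u)$, then $u\in\R\xi$ and $v_i\in\R z_\xi$. So $P^\xi$ is a multiple
of $\langle F(\xi),z_\xi^{\otimes3}\rangle$ there. A half-turn reversing $\xi$
shows that this number equals $(-1)^{p+3m}=-1$ times itself. Thus the assignment is
zero.

Suppose $P=\alpha(\nu)$. The part of $\nu$ involving $dv_1$ is
$\langle F_1(u),dv_1\otimes v_2\otimes v_3\rangle$ with $F_1\in\CC_{p-1}$, and
similarly for $dv_2$ and $dv_3$. Evaluate $P^\xi=\nu(\xi_V)$ at $\xi=u$. The part
involving $du$ drops out, and we get $pF=-\sum D_iF_i$. This contradicts the
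choice of $F$. \qed

\section{Finite determinacy}\label{sec:finite}

By Theorem \ref{thm:sharp}, if $\kappa(G)<\infty$, no fixed number of derivatives
decides smooth solvability on all $G$-manifolds. On a single manifold the
situation is better.

\begin{Theorem}\label{thm:finite}
If $M/G$ is compact, there is an integer $k_0\ge2$, depending only on the slice
representations, such that every $k_0$-Hamiltonian abstract moment map is
$\infty$-Hamiltonian. Consequently, an abstract moment map associated with a
closed invariant two-form of class $C^{k_0-2}$ is associated with a smooth one.
\end{Theorem}

For a representation $W$ of a compact group $H$, let $\LL$ be the space of smooth
equivariant maps $W\to\h^*$ all of whose jets at nonzero points are jets of
elements of $\im\alpha$. It is closed in the $C^\infty$ topology and stable under
dilations.

\begin{Lemma}\label{lem:finite}
There is an integer $d(H,W)$ such that every homogeneous polynomial in $\LL$ of
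degree greater than $d(H,W)$ lies in $\im\alpha$.
\end{Lemma}

\begin{proof}
Let $R=\R[W]^H$, and let $R_+$ be its ideal of elements vanishing at $0$. The
polynomials in $\LL$ form a graded $R$-module $L$. It is finitely generated, being
a submodule of a module of covariants. It suffices to show that the ideal
$$I=\{f\in R: fL\subset\im\alpha\}$$
contains a power of $R_+$.

First, $I$ has no common zero $w\ne0$ in $W$. Indeed, let $P\in L$. Apply Krull's
intersection theorem at $w$ to the $\R[W]$-module
$(\R[W]\otimes\h^*)/\im\alpha$. It gives a polynomial $f$ with $f(w)=1$ and
$fP\in\im\alpha$. The $H$-average of $f^2$ also multiplies $P$ into $\im\alpha$,
and it is positive at $w$. Multiply these averages over a set of generators of $L$.

Second, $I$ is stable under every invariant polynomial vector field $X$. Indeed,
$X$ commutes with all $\xi_W$, so $X\alpha(\nu)=\alpha(\mathrm{Lie}_X\nu)$. Hence
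$X$ preserves $\im\alpha$ and $L$, and $(Xf)P=X(fP)-f\,XP$.

Suppose that $I$ contains no power of $R_+$. By the Nullstellensatz, $I$ vanishes
on a closed nonzero orbit $H_\C z\subset W_\C$. Take $z$ of minimal norm in its
orbit. Its stabilizer is then the complexification of $K=H_z$ \cite{KN}. Let
$U=W^K$. It is nonzero, since $z\in U_\C$.

We now use a standard argument on invariant vector fields (cf.\ \cite{Sch}). For
$u\in U_\C$, the map $gz\mapsto gu$ is regular on the closed orbit. Extend it to a
polynomial map on $W_\C$ and average over $H$. The result is an invariant
polynomial vector field with value $u$ at $z$, and it is tangent to $U_\C$. Thus
the restrictions to $U_\C$ of the elements of $I\otimes\C$ all vanish at $z$, and
they are stable under vector fields that span $T_zU_\C$. If some restriction were
nonzero, we could differentiate one with the least order of vanishing at $z$ and
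lower that order. So $I$ vanishes on $U$, contradicting the first step.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:finite}]
Write each slice representation as $V=Y\oplus W$ with $Y=V^H$. Since $M/G$ is
compact, only finitely many pairs $(H,W)$ occur up to isomorphism. Let $k_0\ge2$
bound all the numbers $d(H,W)$.

Let $\Psi$ be $k_0$-Hamiltonian. By Theorem \ref{thm:exist}(2) we may assume that
its assignment is zero. We show by induction on $H=G_x$ that $\Psi$ is
$\infty$-Hamiltonian at $x$. Let $\sigma\colon V\to M$ be a slice at $x$, and let
$\Phi=\Psi^\h\circ\sigma$. By the induction hypothesis and Theorem
\ref{thm:exact}, $\Phi$ has a smooth primitive on $V\smallsetminus Y$. So for each
$y\in Y$, the map $t\mapsto\Phi(y,t\,\cdot)$ is a smooth curve in the closed
subspace $\LL$. Differentiating at $t=0$ shows that the Taylor terms $\Phi_j(y)$
lie in $\LL$.

These terms lie in $\im\alpha$ for $j>k_0$ by Lemma \ref{lem:finite}, and for
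$1\le j\le k_0$ by hypothesis. Formula \eqref{eq:muprime}, applied for each $k$,
now shows that $\Phi$ is $\infty$-Hamiltonian along $Y$ as well. By Theorem
\ref{thm:exact} and Lemma \ref{lem:slice}, $\Psi$ has a smooth primitive near $x$.
This completes the induction. The second assertion follows from Theorem
\ref{thm:ham}.
\end{proof}

\begin{Question}
The proof gives no explicit value of $k_0$. What is the least $d(H,W)$, in terms
of the highest weights of $W$? For which individual representations is every
abstract moment map $\infty$-Hamiltonian? We do not answer these questions.
\end{Question}

\section{A remark on Hochschild homology}\label{sec:HH}

Let $G$ be compact, and let $\mathcal B=C_c^\infty(G\times M)$ with the product
$$(F_1*F_2)(g,x)=\int_GF_1(gh^{-1},hx)F_2(h,x)\,dh .$$
Brylinski's conjecture, as formulated by Pflaum, Posthuma, and Tang \cite{PPT},
identifies the Hochschild homology of $\mathcal B$ with the basic relative forms on
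$\Lambda_0=\{(g,x):gx=x\}$. They prove it for circle actions. In degree zero these
forms are the invariant smooth functions on $\Lambda_0$. The natural map to them
from $HH_0(\mathcal B)$ averages a function over $(g,x)\mapsto(hgh^{-1},hx)$ and
restricts it to $\Lambda_0$.

\begin{Proposition}
For $G=\SU(2)$ or $\SO(3)$, and $M=V$ as in Proposition \ref{prop:ex}, this map is
not injective.
\end{Proposition}

\begin{proof}
Choose an invariant linear functional $\ell$ on the polynomial maps $V\to\g^*$ of
degree $d$ that vanishes on $\im\alpha$ and has $\ell(P)=1$. Let $\tau(F)$ be the
value of $\ell$ on the Taylor term of $F(\exp\xi,x)$ at $(0,0)$ that is linear in
$\xi$ and of degree $d$ in $x$. Then $\tau$ is continuous and invariant. It
vanishes on the ideal generated by the components of $gx-x$, since for such
functions this Taylor term lies in $\im\alpha$.

In the integrand of $F_1*F_2$, replace $(g,x)$ by $(h^{-1}gh,h^{-1}x)$, and then
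put $u=h^{-1}g$. By invariance of $\tau$,
$$\tau(F_1*F_2)=\tau\Big(\int_GF_1(u,x)\,F_2(gu^{-1},ug^{-1}x)\,du\Big).$$
Modulo the ideal above we may replace $g^{-1}x$ by $x$, which gives
$\tau(F_2*F_1)$. So $\tau$ is a continuous trace and descends to
$HH_0(\mathcal B)$.

Let $F(g,x)=\chi(g,x)P^{\log g}(x)$, where $\chi$ is an invariant cut-off function
equal to $1$ near $(e,0)$. For $g$ near $e$, the equation $gx=x$ implies
$(\log g)x=0$. So if the support of $\chi$ is small, the invariant function $F$
vanishes on $\Lambda_0$. However, $\tau(F)=1$.
\end{proof}

\end{document}
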